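# A short proof of the Schrödinger characterization of the oscillator semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giacchi proved that a complex symplectic matrix has a nonzero bounded Schrödinger intertwiner if and only if it is positive, and that the intertwiner is then a multiple of the corresponding element of the oscillator semigroup. We give a short proof of the whole theorem. Its core, the necessity of positivity, follows from one inequality and Liouville's theorem. Uniqueness follows from the transversality of two subspaces, and existence from Moyal's identity.

## 1. Introduction

The dot product on $\mathbb C^d$ is bilinear, and $\langle f,g\rangle=\int f\bar g$ is the inner product of $L^2=L^2(\mathbb R^d)$. Let $J(x,\xi)=(\xi,-x)$. For $\zeta=(x,\xi)$ and $\omega$ in $\mathbb C^{2d}$, put

$$
\sigma(\zeta,\omega)=J\zeta\cdot\omega,\qquad h(\zeta)=i^{-1}\sigma(\zeta,\bar\zeta)=2\operatorname{Im}(\xi\cdot\bar x).
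$$

The Hermitian form $h$ satisfies $h(\bar\zeta)=-h(\zeta)$, so it vanishes on $\mathbb R^{2d}$. The group $\mathrm{Sp}(d,\mathbb C)$ consists of the matrices that preserve $\sigma$. Such a matrix $S$ is *positive* if $i^{-1}(S^*JS-J)\ge0$, that is, if

$$
h(S\zeta)\ge h(\zeta)\qquad\text{for all }\zeta\in\mathbb C^{2d}.
$$

The Schrödinger representation is $\rho(z;\tau)=e^{2\pi i\tau}\rho(z)$, where

$$
\rho(x,\xi)f(t)=e^{-i\pi x\cdot\xi+2\pi i\xi\cdot t}f(t-x). \tag{1}
$$

For real $(x,\xi)$ this operator is unitary on $L^2$. For complex $(x,\xi)$ it acts on the Gelfand–Shilov space $\mathcal G=S^{1/2}_{1/2}(\mathbb R^d)$ and on its dual $\mathcal G'\supset L^2$, as recalled in Section 2. Let $\mathcal I(S)$ be the space of bounded operators $T$ on $L^2$ such that

$$
T\rho(z;\tau)f=\rho(Sz;\tau)Tf\quad\text{in }\mathcal G'\qquad(f\in L^2,\ z\in\mathbb R^{2d},\ \tau\in\mathbb R). \tag{2}
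$$

**Theorem** (Giacchi [1, Theorem 1.4]). *Let $S\in\mathrm{Sp}(d,\mathbb C)$. Then $\mathcal I(S)\neq\{0\}$ if and only if $S$ is positive. In that case $\mathcal I(S)$ is one-dimensional, and $\mathcal I(S)=\mathbb C\widehat S$ for any element $\widehat S$ of the oscillator semigroup with projection $S$.*

### Previous work

The oscillator semigroup goes back to Brunet and Kramer [3], Howe [4] and Hörmander [5], among others; see also [6]. The infinitesimal form of (2) for $\widehat S$ appears in [4, 5]. Relations with complex shifts were studied by Viola [7]. Giacchi, Rodino and Tramontana [2] proved (2) for $T=\widehat S$ on a dense span of Gaussians.

The only proof of the theorem that I know of is the one in [1]. It obtains positivity in five stages:

1. It shows that $T$ is injective.
2. It differentiates (2) in $\mathcal G'$.
3. It solves the resulting differential equations, to show that $T$ maps Gaussians to Gaussians and that $S$ preserves the Siegel half-space.
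4. It computes and compares the exact norms of complex shifts of these Gaussians, which gives positivity up to an error.
5. It removes the error by letting the Gaussian degenerate.

Uniqueness in [1] also rests on the third stage. Existence is deduced from [2] and the known boundedness of $\widehat S$.

### What is new

The contribution of this note is the proof.

- **Necessity** (Step 1) is a single estimate, valid for arbitrary test functions, followed by Liouville's theorem. None of the five stages is needed, and no Gaussian appears.
- **Uniqueness** (Step 2) uses only the standard Gaussian and no differential equation.
- **Existence** (Step 3) is proved directly, including boundedness. It uses no normal form, factorization or limiting argument.

Thus the equivalence and the dimension statement are proved without any result on the metaplectic group or the oscillator semigroup. The semigroup enters only in Step 4, which identifies the line $\mathcal I(S)$. A reader who takes the operators $\widehat S$ as given, as [1] does, can skip Step 3.

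Step 1 adapts Rosenblum's proof of the Fuglede–Putnam theorem [8]. It shares with [1] the idea of making the shift complex and sending it to infinity. Step 3 is Schur's averaging device applied to coherent states; for real $S$, compare Daubechies [9]. It uses the classical link between Gaussians and positive Lagrangians [4, 5], and we prove the part we need. Its pointwise bound is related to the comparison of weights in [10].

## 2. Complex shifts

We use three textbook facts.

**(A)** The space $\mathcal G$ consists of the restrictions to $\mathbb R^d$ of the entire functions that satisfy

$$
|f(t+is)|\le Ce^{-a|t|^2+b|s|^2}\qquad(t,s\in\mathbb R^d)
$$

for some $C,a,b>0$. It is invariant under the Fourier transform. It contains the Hermite functions, so it is dense in $L^2$. See [11, Chapter IV], or the appendix below.

**(B)** Moyal's identity [12, §1.4] states that, for $f,g\in L^2$,

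$$
\int_{\mathbb R^{2d}}|\langle f,\rho(z)g\rangle|^2\,dz=\|f\|^2\|g\|^2 .
$$

In particular, the real shifts $\rho(z)g$ of any $g\ne0$ span a dense subspace.

**(C)** If $A$ is complex symmetric with $\operatorname{Re}A>0$, and $v\in\mathbb C^n$, then [12, Appendix A]

$$
\int_{\mathbb R^n}e^{-\pi At\cdot t+2\pi iv\cdot t}\,dt=(\det A)^{-1/2}e^{-\pi A^{-1}v\cdot v}.
$$

Formula (1) makes sense for every entire $f$ and every $\zeta=(x,\xi)\in\mathbb C^{2d}$. As in the real case, multiplying out gives

$$
\rho(\zeta)\rho(\omega)=e^{i\pi\sigma(\zeta,\omega)}\rho(\zeta+\omega). \tag{3}
$$

If $f$ is as in (A) and $\zeta$ stays in a compact set, then

$$
|\rho(\zeta)f(t+is)|\le C'e^{-a|t|^2/2+2b|s|^2},
$$

because the shift changes the exponent by $O(1+|t|+|s|)$. Hence $\rho(\zeta)$ is a bijection of $\mathcal G$, with inverse $\rho(-\zeta)$. Also $\zeta\mapsto\rho(\zeta)f$ is an entire $L^2$-valued map, since it is entire for each $t$ and locally dominated by an $L^2$ function.

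In [1], complex translations of $\mathcal G$ are written as Fourier multipliers, which agrees with (1) by Fourier inversion. The action on $\mathcal G'$ is defined by transposition:

$$
(\rho(x,\xi)u)(\varphi)=u(\rho(-x,\xi)\varphi).
$$

On $\mathbb R^d$ we have $\rho(-x,\xi)\bar g=\overline{\rho(-\bar x,-\bar\xi)g}$. Testing (2) on $\varphi=\bar g$ and cancelling $e^{2\pi i\tau}$, we see that (2) says exactly

$$
\langle T\rho(z)f,g\rangle=\langle Tf,\rho(-\overline{Sz})g\rangle\qquad(f\in L^2,\ g\in\mathcal G,\ z\in\mathbb R^{2d}). \tag{4}
$$

**Lemma.** *A bounded operator $T$ belongs to $\mathcal I(S)$ if and only if*

$$
\langle T\rho(\zeta)f,\ \rho(\overline{S\zeta})g\rangle=\langle Tf,g\rangle\qquad(f,g\in\mathcal G,\ \zeta\in\mathbb C^{2d}). \tag{5}
$$

*Proof.* Both sides of (4) are continuous in $f\in L^2$, so we may restrict (4) to $f\in\mathcal G$. Replacing $g$ by $\rho(\overline{Sz})g$ shows that (4) is equivalent to (5) for real $\zeta$. The left side of (5) is entire in $\zeta$, because the antiholomorphic vector is in the antilinear slot. An entire function that is constant on $\mathbb R^{2d}$ is constant. ∎

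The case $T=I$, $S=I$ gives the adjoint formula

$$
\langle\rho(\zeta)f,g\rangle=\langle f,\rho(-\bar\zeta)g\rangle\qquad(f,g\in\mathcal G,\ \zeta\in\mathbb C^{2d}). \tag{6}
$$

## 3. Proof of the theorem

### Step 1. If $S$ is not positive, then $\mathcal I(S)=\{0\}$

By (3), the product of two conjugate shifts is a scalar times a unitary operator:

$$
\rho(\omega)\rho(\bar\omega)=e^{-\pi h(\omega)}\rho(2\operatorname{Re}\omega). \tag{7}
$$

Choose $\zeta$ with $h(S\zeta)<h(\zeta)$. For $T\in\mathcal I(S)$ and $f,g\in\mathcal G$, consider the entire function

$$
F(\lambda)=\langle T\rho(\lambda\bar\zeta)f,\ \rho(\bar\lambda S\zeta)g\rangle,\qquad\lambda\in\mathbb C.
$$

Applying (5) with the shift $\bar\lambda\zeta$ to these two vectors gives

$$
F(\lambda)=\big\langle T\rho(\bar\lambda\zeta)\rho(\lambda\bar\zeta)f,\ \rho(\lambda\overline{S\zeta})\rho(\bar\lambda S\zeta)g\big\rangle .
$$

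By (7), with $\omega=\bar\lambda\zeta$ and with $\omega=\lambda\overline{S\zeta}$,

$$
|F(\lambda)|\le\|T\|\,\|f\|\,\|g\|\;e^{\pi|\lambda|^2\left(h(S\zeta)-h(\zeta)\right)}.
$$

So $F$ tends to $0$ at infinity, and Liouville's theorem gives $\langle Tf,g\rangle=F(0)=0$. Since $\mathcal G$ is dense, $T=0$. ∎

### Step 2. If $S$ is positive, then $\dim\mathcal I(S)\le1$

For a complex symmetric matrix $Q$, write $\Phi_Q(t)=e^{i\pi Qt\cdot t}$. Expanding $Q(t-x)\cdot(t-x)$ gives, for entire $f$,

$$
\Phi_Q\,\rho(x,\xi)f=\rho(x,\xi+Qx)(\Phi_Qf),\qquad\text{and in particular}\qquad\rho(x,Qx)\Phi_Q=\Phi_Q. \tag{8}
$$

Let $\phi(t)=e^{-\pi t\cdot t}$ and $L=\{(x,ix):x\in\mathbb C^d\}$. By (8), $\rho(\ell)\phi=\phi$ for all $\ell\in L$.

Since $h(x,ix)=2|x|^2$, the form $h$ is positive definite on $L$. As $S$ is positive, $h$ is positive definite on $SL$, and hence negative definite on $\overline{SL}$. So the $d$-dimensional subspaces $\overline{SL}$ and $L$ meet only in $0$, and

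$$
\mathbb C^{2d}=\overline{SL}\oplus L.
$$

Suppose that $T\in\mathcal I(S)$ and $\langle T\phi,\phi\rangle=0$. Write any $w\in\mathbb R^{2d}$ as $w=\overline{S\ell}+m$ with $\ell,m\in L$. By (3), $\rho(w)\phi=c\,\rho(\overline{S\ell})\phi$ for a scalar $c$. Then (5) gives

$$
\langle T\phi,\rho(w)\phi\rangle=\bar c\,\langle T\rho(\ell)\phi,\rho(\overline{S\ell})\phi\rangle=\bar c\,\langle T\phi,\phi\rangle=0.
$$

By (B), $T\phi=0$. By (4), $T\rho(z)\phi=0$ for all real $z$, so $T=0$ by (B) again. Thus the linear functional $T\mapsto\langle T\phi,\phi\rangle$ is injective on $\mathcal I(S)$. ∎

### Step 3. If $S$ is positive, then $\mathcal I(S)\ne\{0\}$

*A Gaussian fixed by $SL$.* The form $h$ is positive definite on $SL$, while $h(0,\xi)=0$. Hence $SL$ is a graph $\{(x,Zx):x\in\mathbb C^d\}$. The form $\sigma$ vanishes on $L$, hence on $SL$, so $Z$ is symmetric. For real $x\ne0$ we have $2(\operatorname{Im}Z)x\cdot x=h(x,Zx)>0$. So $\psi=\Phi_Z$ belongs to $\mathcal G$, and (8) gives $\rho(S\ell)\psi=\psi$ for all $\ell\in L$.

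We show that the formula

$$
\langle Tf,g\rangle=\int_{\mathbb R^{2d}}\langle f,\rho(z)\phi\rangle\,\langle\rho(Sz)\psi,g\rangle\,dz\qquad(f,g\in L^2) \tag{9}
$$

defines a nonzero element of $\mathcal I(S)$.

*Boundedness.* Since $h$ vanishes on $\mathbb R^{2d}$, neither $L$ nor $SL$ contains a nonzero real vector. Counting real dimensions gives $\mathbb C^{2d}=\mathbb R^{2d}\oplus SL$. So for each $z\in\mathbb R^{2d}$ there is a unique $\ell\in L$ such that

$$
Rz:=S(z+\ell)\quad\text{is real.}
$$

The map $R$ is real-linear. It is invertible, since $Rz=0$ forces $z=-\ell\in L\cap\mathbb R^{2d}=\{0\}$. Positivity gives

$$
0=h(Rz)\ge h(z+\ell)=h(\ell)-2\operatorname{Im}\sigma(z,\ell),
$$

so $\operatorname{Im}\sigma(z,\ell)\ge0$. By (3),

$$
\rho(Sz)\psi=\rho(Sz)\rho(S\ell)\psi=e^{i\pi\sigma(z,\ell)}\rho(Rz)\psi,
$$

and therefore $|\langle\rho(Sz)\psi,g\rangle|\le|\langle\rho(Rz)\psi,g\rangle|$. By Cauchy–Schwarz and (B), the integral (9) converges absolutely and defines an operator with

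$$
\|T\|\le|\det R|^{-1/2}\|\phi\|\,\|\psi\|.
$$

*Intertwining.* Let $w,z\in\mathbb R^{2d}$, $f\in L^2$ and $g\in\mathcal G$. By (3), (6) and $\sigma(Sw,Sz)=\sigma(w,z)$,

$$
\begin{aligned}
\langle\rho(w)f,\rho(w+z)\phi\rangle&=e^{i\pi\sigma(w,z)}\,\langle f,\rho(z)\phi\rangle,\\
\langle\rho(Sw+Sz)\psi,g\rangle&=e^{-i\pi\sigma(w,z)}\,\langle\rho(Sz)\psi,\rho(-\overline{Sw})g\rangle .
\end{aligned}
$$

Multiply the two identities and integrate in $z$. The result is $\langle T\rho(w)f,g\rangle=\langle Tf,\rho(-\overline{Sw})g\rangle$, which is (4).

*Nonvanishing.* Take $f=g=\phi$ in (9). By (C), the integrand has the form $ce^{-q(z)}$, where $c\neq0$ and $q$ is a complex quadratic form. It is integrable, so $\operatorname{Re}q$ is positive definite. By (C) again, $\langle T\phi,\phi\rangle\ne0$. ∎

Steps 1–3 show that $\dim\mathcal I(S)$ is $1$ if $S$ is positive and $0$ otherwise.

### Step 4. The line $\mathcal I(S)$ is spanned by $\widehat S$

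We use the same realization of the oscillator semigroup as [1, §2.4] and [2]. Up to a nonzero constant, an element $\widehat S$ is a finite product of operators $A$ from the table below. Its projection $S$ is the product of the corresponding matrices $S_A$.

| $Af$ | $S_A(x,\xi)$ |
|---|---|
| the Fourier transform $\hat f(\eta)=\int f(t)e^{-2\pi i\eta\cdot t}\,dt$ | $(\xi,-x)$ |
| $f(E\,\cdot)$, with $E\in\mathrm{GL}(d,\mathbb R)$ | $(E^{-1}x,E^\top\xi)$ |
| $\Phi_Qf$, with $Q=Q^\top$ and $\operatorname{Im}Q\ge0$ | $(x,\xi+Qx)$ |

Each $A$ is bounded and injective on $L^2$, and it preserves $\mathcal G$ by (A). Each also satisfies

$$
A\rho(\zeta)f=\rho(S_A\zeta)Af\qquad(f\in\mathcal G,\ \zeta\in\mathbb C^{2d}).
$$

For the third row this is (8). For the first two rows it is a change of variables when $\zeta$ is real, and both sides are entire in $\zeta$.

All these properties pass to products. Hence $\widehat S\neq0$ and $\widehat S\rho(\zeta)=\rho(S\zeta)\widehat S$ on $\mathcal G$. By (6), $\widehat S$ satisfies (5), so $\widehat S\in\mathcal I(S)$. By Step 2, $\mathcal I(S)=\mathbb C\widehat S$. This completes the proof of the theorem. ∎

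## 4. Two remarks

**The kernel definition of $\widehat S$.** Step 4 is as short if $\widehat S$ is instead defined by its kernel, as in [5, §5] (see also [13, §2]). That kernel is a nonzero solution of the first-order equations attached to the graph of $S$. With $D(x,\xi)=-x\cdot\nabla+2\pi i\xi\cdot t$, these equations read

$$
\langle\widehat SD(\zeta)f,g\rangle+\langle\widehat Sf,D(\overline{S\zeta})g\rangle=0
$$

for Schwartz functions $f,g$. For $f,g\in\mathcal G$ and real $r$ we have $\frac{d}{dr}\rho(r\zeta)f=D(\zeta)\rho(r\zeta)f$. So $\langle\widehat S\rho(r\zeta)f,\rho(r\overline{S\zeta})g\rangle$ has zero derivative in $r$, which gives (5).

**The symplectic hypothesis is automatic.** The Lemma holds for any complex $2d\times2d$ matrix $S$. Apply (5) with $\omega$ and then with $\zeta$, and compare with (5) for $\zeta+\omega$ using (3). This gives

$$
\langle Tf,g\rangle=e^{i\pi(\sigma(\zeta,\omega)-\sigma(S\zeta,S\omega))}\langle Tf,g\rangle .
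$$

If $T\neq0$, the bilinear form $\sigma(\zeta,\omega)-\sigma(S\zeta,S\omega)$ takes values in $2\mathbb Z$, so it is zero. Thus, among all complex matrices, exactly the positive symplectic ones have a nonzero bounded intertwiner.

## Appendix. The classical fact (A)

We include the standard argument for completeness. By definition, $f\in\mathcal G$ if $f$ is smooth and, for some $C,k>0$,

$$
|t^\beta\partial^\gamma f(t)|\le Ck^{|\beta+\gamma|}(\beta!\,\gamma!)^{1/2}\qquad\text{for all }t,\beta,\gamma .
$$

Square this, multiply by $(2k^2)^{-|\beta|}/\beta!$ and sum over $\beta$ to get

$$
|\partial^\gamma f(t)|\le2^{d/2}Ck^{|\gamma|}(\gamma!)^{1/2}e^{-|t|^2/(4k^2)} .
$$

So $f$ extends to an entire function. Cauchy–Schwarz applied to its Taylor series at $t$ gives $|f(t+is)|\le2^dCe^{-|t|^2/(4k^2)+k^2|s|^2}$.

Conversely, let $f$ be entire and satisfy the bound in (A). Cauchy's inequalities with radii $\sqrt{\gamma_j}$ give

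$$
|\partial^\gamma f(t)|\le Ce^{(a+b)|\gamma|}(\gamma!)^{1/2}e^{-a|t|^2/2}.
$$

Since $|t^\beta|e^{-a|t|^2/2}\le a^{-|\beta|/2}(\beta!)^{1/2}$, it follows that $f\in\mathcal G$.

Finally, moving the Fourier integral to $\mathbb R^d-i\pi\eta/b$ gives $|\hat f(\eta+i\nu)|\le C'e^{-\pi^2|\eta|^2/b+\pi^2|\nu|^2/a}$. Hence $\hat f\in\mathcal G$.
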